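\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}

\title{A bijective approach to Ledoux's recurrence\\ for non-orientable unicellular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a bijective interpretation of Ledoux's recurrence, the analog of the Harer--Zagier recurrence for one-face maps on non-orientable surfaces. Our bijections keep track of the number of twisted edges, and they prove a new, finer recurrence that includes this parameter.

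The main construction is an involution. It cuts all the twisted edges, slides the cut ends along one boundary of the remaining surface, and glues them back. No restriction is put on the vertex degrees or on the genus.

We also prove that uniform non-orientable one-face maps whose genus is proportional to their size converge locally to a supercritical geometric Galton--Watson tree conditioned to survive.
\end{abstract}

\section{Introduction}

One-face maps on orientable surfaces are well understood bijectively, thanks to the trisections of Chapuy~\cite{Cha11} and to the decorated trees of Chapuy, F\'eray and Fusy~\cite{CFF13}. These constructions explain the Harer--Zagier recurrence and give access to the geometry of random maps of high genus~\cite{ACCR13}. This paper treats both questions on non-orientable surfaces.

\paragraph{Unicellular maps.}
A (rooted) \emph{unicellular map} with $n$ edges is obtained from a $2n$-gon, whose sides are numbered and oriented cyclically, by gluing the sides in pairs. An edge is \emph{flat} if its two sides are glued with opposite orientations, and \emph{twisted} otherwise. The resulting surface is orientable if and only if no edge is twisted. If the map has $v$ vertices, its Euler characteristic is $v-n+1$.

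We give weight $N^v$ to a map with $v$ vertices, and we let $m_k(n)$ be the total weight of the maps with $n$ edges, exactly $k$ of which are twisted. This is a polynomial in $N$, with $m_0(0)=N$ by convention. Orientable, non-orientable and arbitrary maps are respectively counted by
\[
a_n:=m_0(n),\qquad d_n:=\sum_{k\ge1}m_k(n),\qquad b_n:=a_n+d_n .
\]
Throughout the paper, we set $q_n:=(2n-2)(2n-3)$.

\paragraph{Enumeration.}
Harer and Zagier~\cite{HZ86} showed that, for $n\ge2$,
\begin{equation}\label{HZ}
(n+1)\,a_n=(4n-2)N\,a_{n-1}+\tfrac12(2n-1)\,q_n\,a_{n-2}.
\end{equation}
The polynomial $b_n$ is a moment of the Gaussian orthogonal ensemble~\cite{GJ97}. Working with the eigenvalue density of this ensemble, Ledoux~\cite{Led09} found a recurrence coupling $(b_n)$ with $(a_n)$. In terms of $d_n$, it reads, for $n\ge 2$,
\begin{equation}\label{coupled}
d_n=(4N-2)\,d_{n-1}+a_{n-1}+q_n\,(4d_{n-2}+3a_{n-2}).
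\end{equation}
He also obtained the five-term recurrence that bears his name: for $n\ge4$,
\begin{equation}\label{five}
\begin{aligned}
(n+1)\,b_n={}&(4n-1)(2N-1)\,b_{n-1}+(2n-3)(10n^2-9n-8N^2+8N)\,b_{n-2}\\
&-5(2n-3)\,q_{n-1}(2N-1)\,b_{n-3}-2(2n-3)\,q_{n-1}q_{n-2}\,b_{n-4}.
\end{aligned}
\end{equation}

Other proofs of~\eqref{five} have appeared since. Bernardi~\cite{Ber12} deduced it by computation from a summation formula for colored maps, which he established bijectively. Bonzom, Chapuy and Do\l\k{e}ga~\cite{BCD22} derived it from the BKP hierarchy. Rahman and Forrester~\cite{RF19}, who study such recurrences through differential equations, describe the coupling between $(a_n)$ and $(b_n)$ as mysterious from their viewpoint.

As far as we know, the recurrences themselves have had no bijective interpretation. The closest work is that of Bernardi and Chapuy~\cite{BC11}, who extended trisections to non-orientable maps whose vertices all have degree~$1$ or~$3$. As noted in~\cite{Ber12}, that method gave no exact formula for general degrees.

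\paragraph{Combinatorial identities.}
Let $t_k(n)$ be the total weight of the maps counted by $m_k(n)$ whose first side belongs to a twisted edge and whose second side belongs to a flat edge. In particular, $t_0(n)=0$. Our main result is a bijective proof of the following identities, in which all the terms are nonnegative.

\begin{thm}\label{main}
For $n\ge2$ and $k\ge1$,
\begin{align}
k\,m_k(n)&=n\,\big(t_k(n)+t_{k-1}(n)+m_{k-1}(n-1)\big),\label{id1}\\
(n-k)\,m_k(n)+2n\,t_k(n)&=n\,\big((4N+6k-3)\,m_k(n-1)+q_n\,m_k(n-2)\big).\label{id2}
\end{align}
\end{thm}

The numbers $t_k(n)$ disappear if we add twice~\eqref{id1} to~\eqref{id2} and, when $k\ge2$, to~\eqref{id2} at index $k-1$.

\begin{corol}[Counting by twisted edges]\label{refined}
For $n\ge2$, we have
\[
(n+1)\,m_1(n)=n\,\big((4N+3)\,m_1(n-1)+2\,m_0(n-1)+q_n\,m_1(n-2)\big)
\]
and, for $k\ge2$,
\begin{multline*}
(n+k)\,m_k(n)+(n-k+1)\,m_{k-1}(n)=n\,q_n\big(m_k(n-2)+m_{k-1}(n-2)\big)\\
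+n\,(4N+6k-3)\,m_k(n-1)+n\,(4N+6k-7)\,m_{k-1}(n-1).
\end{multline*}
\end{corol}

Together with~\eqref{HZ} and the values $m_0(1)=N^2$ and $m_1(1)=N$, this determines all the $m_k(n)$. For instance,
\[
m_1(3)=15N^3+15N^2+15N,\qquad m_2(3)=6N^3+21N^2+18N,\qquad m_3(3)=N^3+6N^2+8N.
\]

\begin{rem}
Let $0\le z\le1$, and let $H$ be a centered Gaussian Hermitian matrix of size $N$ with $\E[H_{ij}H_{i'j'}]=\delta_{ij'}\delta_{ji'}+z\,\delta_{ii'}\delta_{jj'}$. This is the ensemble of Pandey and Mehta~\cite{PM83}, which interpolates between the unitary and orthogonal ensembles. Wick's formula gives $\E[\operatorname{tr}H^{2n}]=\sum_k z^k m_k(n)$, so Corollary~\ref{refined} computes the moments along the whole interpolation.
\end{rem}

\paragraph{Recovering the recurrences~\eqref{coupled} and~\eqref{five}.}
A simple bijection (Lemma~\ref{insert}) gives
\begin{equation}\label{id3}
\sum_{k\ge1}k\,m_k(n)=\binom{2n}{2}\,b_{n-1}\qquad(n\ge1).
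\end{equation}
Add~\eqref{id1} and~\eqref{id2}, sum over $k\ge1$, and divide by $n$. The terms $t_k(n)$ cancel, and~\eqref{id3} at index $n-1$ turns the result into
\[
d_n=b_{n-1}+(4N-3)\,d_{n-1}+3q_n\,b_{n-2}+q_n\,d_{n-2}.
\]
This is~\eqref{coupled}. The coupling with the orientable numbers thus has a concrete origin: they enter through the two operations that remove a twisted edge, and only through these.

Going from~\eqref{coupled} to~\eqref{five} is a linear elimination. Identity~\eqref{coupled} says that
\[
e_n:=b_n-(4N-2)\,b_{n-1}-4q_n\,b_{n-2}=a_n-(4N-3)\,a_{n-1}-q_n\,a_{n-2}.
\]
Let $h_n$ be the left-hand side of~\eqref{HZ} minus its right-hand side. Using the second expression of $e_n$ and comparing the coefficients of $a_n,\dots,a_{n-4}$, one checks that
\[
(n+1)\,e_n-(2n-3)(2N-1)\,e_{n-1}-\tfrac12(2n-3)\,q_{n-1}e_{n-2}
=h_n-(4N-5)\,h_{n-1}-(2n-3)(2n-4)\,h_{n-2}.
\]
The right-hand side vanishes by~\eqref{HZ}, which our bijections also prove (Section~\ref{secor}). Substituting the first expression of $e_n$ on the left gives~\eqref{five}.

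\paragraph{Methodology.}
We sort the maps according to how their first two sides are glued. Several of the resulting classes correspond to each other, or to smaller maps, by rearranging pieces of the polygon. One more relation is needed. To get it, we distinguish a side, called the \emph{base}, and use the fact that a tour of the polygon started at the base meets each flat edge once on the way out and once on the way back. The same count underlies the trisection lemma of~\cite{Cha11}.

The twisted edges produce error terms in this count. We choose the base on a twisted edge, and the error terms are then exchanged by an involution. The idea of cutting twisted edges and pairing them anew in order to cancel an error is due to Bernardi and Chapuy~\cite{BC11}. Their pairing relies on a canonical orientation of the vertices of degree~$3$, whereas ours needs no orientation of the vertices. We borrow the words \emph{slit}, \emph{slide} and \emph{sew} from Bettinelli~\cite{Bet20}, whose surgeries run along paths of the map; see also~\cite{BK26} for a surgery along a loop.

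Theorem~\ref{main} is obtained by adding identities that come from explicit bijections, and cancelling common terms and factors. We do not attempt to merge these steps into a single bijection.

\paragraph{Local limit.}
The \emph{ball} of radius $r\ge1$ of a map consists of the edges having an extremity at distance less than $r$ from the root vertex. When it is a tree, the orientation of the root corner propagates along it and makes it a rooted plane tree. For $\theta\in(0,1)$, define $\beta\in(0,1)$ and $\xi\in(0,1/2)$ by
\begin{equation}\label{beta}
\frac{1-\beta^2}{2\beta}\,\log\frac{1+\beta}{1-\beta}=\theta,\qquad \xi:=\frac{1-\beta}2 .
\end{equation}

\begin{thm}\label{local}
Let $v_n/n\to\theta\in(0,1)$, and let $U_n$ be uniform among the non-orientable unicellular maps with $n$ edges and $v_n$ vertices. For every $r\ge1$, the ball of radius $r$ of $U_n$ converges in distribution to that of a Galton--Watson tree with offspring distribution $(\xi(1-\xi)^i)_{i\ge0}$, conditioned to be infinite.
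\end{thm}

This is the same limit as the one found in the orientable case by Angel, Chapuy, Curien and Ray~\cite{ACCR13}. Their proof uses the decorated trees of~\cite{CFF13}, which encode orientable maps only. We use~\eqref{coupled} and~\eqref{id3} instead.

\paragraph{Organization of the paper.}
Section~\ref{secprel} encodes maps by words and explains how to count vertices after a rearrangement. Section~\ref{secbij} describes the involution and proves Theorem~\ref{main}. Section~\ref{seclocal} proves Theorem~\ref{local}.

\section{Preliminaries}\label{secprel}

\paragraph{Words.}
We name each edge by a letter and orient it arbitrarily, from its \emph{tail} to its \emph{head}. Going around the polygon, we write $x$ for a side that follows the edge $x$ forward and $\bar x$ for a side that follows it backward. A unicellular map with $n$ edges is then a \emph{word} of $2n$ sides in which each of $n$ letters is used twice, up to renaming the letters and exchanging any $x$ with $\bar x$. A flat edge appears as $x$ and $\bar x$. A twisted edge will always be written as $x$ and $x$. A side is called flat or twisted according to its edge.

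The \emph{corners} are the $2n$ gaps between cyclically consecutive sides, and the \emph{root corner} precedes the first side. Each letter identifies the two corners at its tail, as well as the two corners at its head. The vertices are the resulting classes of corners. Rotating a word cyclically changes neither its number of vertices nor its number of twisted edges.

\paragraph{Blocks and wirings.}
A \emph{block} is a possibly empty sequence of consecutive sides. A block $A$ with $j$ sides has $j+1$ corners. We denote the first one by $A^-$ and the last one by $A^+$; they coincide when $A$ is empty. We write $\bar A$ for the block read backward, with all its sides inverted.

Suppose that a word is made of three blocks $A$, $B$, $C$ and of a few extra sides, whose letters do not occur in the blocks. Following the identifications due to the extra letters and to the closing of the polygon, we obtain a pairing of the six symbols $A^\pm$, $B^\pm$, $C^\pm$, which we call the \emph{wiring}. Provided that each vertex contains a corner of some block, the vertices are the classes of corners of the blocks under the wiring and the identifications due to the letters of the blocks. Hence \textbf{two such words with the same blocks and the same wiring have the same number of vertices}.

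\begin{lem}\label{insert}
The mapping $ABC\mapsto A\,z\,\bar B\,z\,C$ is a bijection from the words with $n-1$ edges cut into three blocks onto the words with $n$ edges having a distinguished twisted edge $z$. It preserves the number of vertices. In particular, \eqref{id3} holds.
\end{lem}

\begin{proof}
The inverse mapping erases $z$ and reverses the block between its two sides. The wiring of $ABC$ is $A^+B^-$, $B^+C^-$, $C^+A^-$. In the image, the same three pairs come respectively from the tail of $z$, the head of $z$, and the root corner. Finally, a word with $2n-2$ sides can be cut into three blocks in $\binom{2n}2$ ways.
\end{proof}

\section{Bijective interpretation}\label{secbij}

We fix $n\ge2$. A \emph{based word} is a word with a distinguished twisted side, its \emph{base}.

\subsection{Slitting, sliding and sewing}\label{secsss}

\paragraph{Arcs and rings.}
Consider a based word with $k$ twisted edges. The midpoints of the twisted sides cut the boundary of the polygon into $2k$ \emph{arcs}. We number them $1,\dots,2k$ in cyclic order, \textbf{starting from the midpoint of the base}. The \emph{content} of an arc is the block of flat sides that it contains. The \emph{skeleton} is the sequence of twisted sides, read from the base.

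Each twisted letter is the starting point of two arcs and the endpoint of two arcs. We let $\sigma(i)$ be the other arc starting at the same letter as $i$, and $\tau(i)$ be the other arc ending at the same letter as $i$. These two fixed-point-free involutions depend only on the skeleton. The identifications of corners due to the twisted letters are exactly the following:
\begin{equation}\label{ident}
\begin{gathered}
\text{the first corner of arc $i$ with the first corner of arc $\sigma(i)$,}\\
\text{the last corner of arc $i$ with the last corner of arc $\tau(i)$.}
\end{gathered}
\end{equation}

Join $i$ to $\sigma(i)$ by a \emph{$\sigma$-link}, and to $\tau(i)$ by a \emph{$\tau$-link}. This arranges the arcs into cycles in which the two kinds of links alternate. We call these cycles \emph{rings}. Geometrically, if we thicken the graph into a ribbon graph and cut across every twisted edge, then the rings are the boundary components that carry cut ends. We fix a direction of travel on each ring, by leaving its smallest arc through the $\sigma$-link.

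An arc $i$ is a \emph{source} if $\tau(i)<i<\sigma(i)$, and a \emph{sink} if $\sigma(i)<i<\tau(i)$.

\begin{lem}\label{alternate}
Along each ring, sources and sinks alternate.
\end{lem}

\begin{proof}
Put an arrow on each $\sigma$-link toward its larger end, and on each $\tau$-link toward its smaller end. The sources are the arcs with two outgoing arrows, and the sinks are those with two incoming arrows. These alternate in any orientation of a cycle.
\end{proof}

\paragraph{Involution.}
If the first two sides of a based word are twisted, they enclose an arc with empty content, which we call the \emph{active arc}. Let $\cH$ be the set of based words with $n$ edges whose first two sides are twisted and whose active arc is a source or a sink. We define a mapping $\Phi$ on $\cH$ in four steps.

\begin{description}
\item[1. Slitting.] We cut the polygon into arcs as above, and we let $i$ be the active arc.

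\item[2. Target.] If $i$ is a source, we let $j$ be the first sink after $i$ on its ring. If $i$ is a sink, we let $j$ be the last source before $i$.

\item[3. Sliding.] We let $\pi$ be the permutation of the arcs that commutes with $\sigma$ and $\tau$, sends $i$ to $j$, and fixes the arcs of the other rings. It exists and is unique, because the symmetries of an alternating cycle that preserve the kinds of links act simply transitively on its vertices. For every arc $l$, we move the content of $l$ to the arc $\pi(l)$, without reversing it.

\item[4. Sewing.] We reassemble the arcs around the same skeleton, with the same base. The content of $j$ is now empty, and we rotate the word so that $j$ becomes the active arc.
\end{description}

For example, take the word $x\,y\,x\,u\,\underline z\,z\,y\,\bar u$, where the base is underlined. Here $\sigma=(1\,2)(3\,5)(4\,6)$ and $\tau=(1\,6)(2\,4)(3\,5)$. The active arc $4$ is a source, the next sink is $2$, and $\pi=(2\,4)(1\,6)$. The side $u$ moves from arc $6$ to arc $1$, and the image is $z\,y\,\bar u\,x\,y\,x\,\underline z\,u$.

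\begin{thm}\label{invol}
The mapping $\Phi$ is an involution of $\cH$. It exchanges the words whose active arc is a source with those whose active arc is a sink, and it preserves the numbers of vertices and of twisted edges.
\end{thm}

\begin{proof}
No content is reversed, so flat edges remain flat. The skeleton is unchanged. So are $\sigma$, $\tau$, the rings with their directions, the sources and the sinks. By Lemma~\ref{alternate}, a second application of $\Phi$ has target $i$. It therefore uses the permutation $\pi^{-1}$ and restores the word.

Every corner belongs to exactly one content, so moving the contents defines a bijection between the corners of the two words. This bijection respects the identifications due to flat letters, which travel with the contents. It respects the identifications~\eqref{ident} because $\pi$ commutes with $\sigma$ and $\tau$. It thus maps vertices to vertices.
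\end{proof}

\subsection{The first two sides}\label{secclasses}

\paragraph{Classification.}
If the first two sides of a word belong to the same edge, then the word is $x\,\bar x\,A$ or $x\,x\,A$ for a word $A$ with $n-1$ edges. The former has one more vertex than $A$, namely the head of $x$. The latter has as many vertices as $A$, and one more twisted edge.

Otherwise, we may assume that the word starts with $x\,y$. The reflection
\[
w_1w_2w_3\cdots w_{2n}\longmapsto\bar w_2\,\bar w_1\,\bar w_{2n}\cdots\bar w_3
\]
preserves the numbers of vertices and of twisted edges, and exchanges the roles of $x$ and $y$. So, among the words with $k$ twisted edges, those where $x$ is flat and $y$ is twisted have total weight $t_k(n)$. The remaining words fall into six classes.
\[
\begin{array}{c|cc|l|l}
\text{class}&x&y&\text{form}&\text{wiring}\\\hline
\cP&\text{flat}&\text{flat}&x\,y\,A\,\bar y\,B\,\bar x\,C&A^-A^+,\ B^-B^+,\ C^-C^+\\
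\cQ&\text{flat}&\text{flat}&x\,y\,A\,\bar x\,B\,\bar y\,C&A^+C^-,\ C^+B^-,\ B^+A^-\\\hline
\cR&\text{twisted}&\text{flat}&x\,y\,A\,\bar y\,B\,x\,C&A^-A^+,\ B^-C^-,\ B^+C^+\\
\cR'&\text{twisted}&\text{twisted}&x\,y\,B\,x\,A\,y\,C&A^-A^+,\ B^-C^-,\ B^+C^+\\\hline
\cS&\text{twisted}&\text{flat}&x\,y\,B\,x\,C\,\bar y\,A&A^-C^-,\ A^+B^+,\ C^+B^-\\
\cS'&\text{twisted}&\text{twisted}&x\,y\,C\,y\,A\,x\,B&A^-C^-,\ A^+B^+,\ C^+B^-
\end{array}
\]
In each line, one pair of the wiring comes from the tail of $x$ and one from the head of $y$. The third comes from the head of $x$ and the tail of $y$, which share the corner between the first two sides.

We let $P_k$, $Q_k$, $R_k$, $S_k$ be the total weights of the words of $\cP$, $\cQ$, $\cR$, $\cS$ with $n$ edges, $k$ of which are twisted. Thus $t_k(n)=R_k+S_k$.

\paragraph{Rearranging the blocks.}
Comparing wirings gives the following bijections, all of which preserve the number of vertices.
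\begin{enumerate}
\item[(a)] Keeping the blocks $A$, $B$, $C$ maps $\cR$ onto $\cR'$, and $\cS$ onto $\cS'$. This adds one twisted edge.
\item[(b)] The word $ACB$ has the wiring of $\cQ$. Hence $\cQ$ corresponds to the words with $n-2$ edges cut into three blocks, with the same number of twisted edges.
\item[(c)] The word $B\,z\,A\,z\,C$ has the wiring of $\cS$. Hence $\cS$ corresponds to the words with $n-1$ edges and a distinguished twisted edge $z$, with the same number of twisted edges.
\item[(d)] Permuting $A$, $B$, $C$ cyclically preserves the wiring of $\cP$ and that of $\cQ$. It therefore permutes each of these two classes.
\end{enumerate}
From (b) and (c), we get
\begin{equation}\label{QS}
2Q_k=q_n\,m_k(n-2),\qquad S_k=k\,m_k(n-1).
\end{equation}

\paragraph{Specialization of the involution.}
Let $R_k^A$ and $S_k^A$ be the total weights of the based words of $\cR$ and of $\cS$, with $k$ twisted edges, whose base lies in the block $A$. These are the error terms mentioned in the introduction.

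\begin{corol}\label{error}
For $k\ge1$, we have $R_k^A=S_k^A$.
\end{corol}

\begin{proof}
We list the elements of $\cH$ with $k+1$ twisted edges. Let $i$ be the active arc.

In a word $x\,y\,B\,x\,A\,y\,C$ of $\cR'$, the arc $\sigma(i)$ contains the corner $A^-$ and the arc $\tau(i)$ contains $A^+$. Going around the polygon from $i$, we thus reach $\sigma(i)$ no later than $\tau(i)$. So $i$ is never a sink, and it is a source exactly when the numbering starts between $\sigma(i)$ and $\tau(i)$, that is, when the base lies in $A$. By (a), these words have weight $R_k^A$.

The same description holds for a word $x\,x\,A$. Here $A$ has $2k$ twisted sides, so the sources of this form have weight $2k\,m_k(n-1)$.

In a word $x\,y\,C\,y\,A\,x\,B$ of $\cS'$, the arc $\tau(i)$ ends at the second $y$ and the arc $\sigma(i)$ starts at the second $x$. The arcs $i$, $\tau(i)$, $\sigma(i)$ are distinct and come in this cyclic order. So $i$ is never a source, and it is a sink exactly when the base lies in the factor $y\,A\,x$. By (a), these words have weight $S_k^A+2S_k$.

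Theorem~\ref{invol} now gives $R_k^A+2k\,m_k(n-1)=S_k^A+2S_k$, and we conclude with~\eqref{QS}.
\end{proof}

\subsection{Non-orientable maps}\label{secnonor}

\begin{prop}\label{balance}
For $k\ge1$,
\[
P_k+3R_k+3\,m_k(n-1)=Q_k+3S_k+3N\,m_k(n-1).
\]
\end{prop}

\begin{proof}
Consider the based words with $k$ twisted edges whose second side is flat. We say that the base is \emph{inside} if, going forward from the second side, we meet the base before the other side of the same edge. Otherwise, it is \emph{outside}. Rotating the word so that this other side comes second is an involution that exchanges the two situations. They therefore have the same total weight.

Each word has $2k$ possible bases, and the weights split as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c}
\text{form}&\text{inside}&\text{outside}\\\hline
x\,\bar x\,A&2kN\,m_k(n-1)&0\\
x\,y\,A\,\bar y\,B\,\bar x\,C&\frac13\,2kP_k&\frac23\,2kP_k\\
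x\,y\,A\,\bar x\,B\,\bar y\,C&\frac23\,2kQ_k&\frac13\,2kQ_k\\
x\,y\,A\,\bar y\,B\,x\,C&R_k^A&2kR_k-R_k^A\\
x\,y\,B\,x\,C\,\bar y\,A&2kS_k-S_k-S_k^A&S_k+S_k^A
\end{array}
\]
In the second and third lines, the base lies in one of the blocks, and the three blocks contribute equally by (d). In the last line, the base is outside when it is the first side or lies in $A$. Subtracting one column from the other, we obtain
\[
\tfrac{2k}3\,(P_k-Q_k)+2k\,(R_k-S_k)+2S_k+2\,(S_k^A-R_k^A)=2kN\,m_k(n-1).
\]
By Corollary~\ref{error}, we have $S_k^A=R_k^A$. By~\eqref{QS}, the term $2S_k$ equals $2k\,m_k(n-1)$. It remains to multiply by $3/(2k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By rotation, the words counted by $m_k(n)$ whose first side is twisted have total weight $\frac kn\,m_k(n)$. They are the words $x\,x\,A$, those of $\cR\cup\cS$, and those of $\cR'\cup\cS'$. By (a), the latter have weight $t_{k-1}(n)$. This proves~\eqref{id1}.

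In the same way, the words whose first side is flat give
\[
\frac{n-k}n\,m_k(n)=N\,m_k(n-1)+P_k+Q_k+t_k(n).
\]
We add $2t_k(n)$ to both sides and apply Proposition~\ref{balance}:
\begin{align*}
\frac{n-k}n\,m_k(n)+2t_k(n)&=N\,m_k(n-1)+(P_k+3R_k)+Q_k+3S_k\\
&=(4N-3)\,m_k(n-1)+2Q_k+6S_k .
\end{align*}
By~\eqref{QS}, this is~\eqref{id2}.
\end{proof}

\begin{rem}
The involution $\Phi$ does not preserve bipartiteness. The bipartite analog of~\eqref{five} found in~\cite{BCD22} is therefore not covered by our argument.
\end{rem}

\subsection{Orientable maps}\label{secor}

When $k=0$, there is no twisted side, and we allow the base to be any of the $2n-2$ sides that do not belong to the edge of the second side. Only the first three lines of the previous table occur. In $\cP$, both $x$ and $\bar x$ are outside. In $\cQ$, one of them is inside and the other is outside. The $2n-4$ sides of the blocks are treated with (d) as before. The same involution thus gives
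\[
2P_0+\tfrac{2n-4}3\,(P_0-Q_0)=(2n-2)N\,a_{n-1},
\]
that is, $(n+1)P_0=(n-2)Q_0+3(n-1)N\,a_{n-1}$. Since $a_n=N\,a_{n-1}+P_0+Q_0$, we obtain
\[
(n+1)\,a_n=(4n-2)N\,a_{n-1}+(2n-1)\,Q_0,
\]
which is~\eqref{HZ} by~\eqref{QS}.

\section{Local limit in high genus}\label{seclocal}

Let $b(n,v)$ and $d(n,v)$ be the coefficients of $N^v$ in $b_n$ and $d_n$. Adding a leaf on the one hand, and using~\eqref{id3} with $k\le n$ on the other hand, we see that
\begin{equation}\label{mono}
d(n,v)\ge d(n-1,v-1),\qquad d(n,v)\ge(2n-1)\,b(n-1,v).
\end{equation}
In particular, $d(n,v)>0$ for $1\le v\le n$. In this section, limits are taken as $n\to\infty$ and $v/n\to\theta\in(0,1)$. Each statement is proved for all such sequences, so it remains valid after a bounded shift of $n$ and $v$.

\paragraph{Growth rate.}
For $\lambda>0$, set
\[
f(\lambda):=\int_0^1\log\Big(2\lambda+2\sqrt{\lambda^2+4t^2}\Big)\,dt,
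\qquad\text{so that}\qquad
\lambda f'(\lambda)=\int_0^1\frac{dt}{\sqrt{1+4t^2/\lambda^2}}=\frac\lambda2\operatorname{arsinh}\frac2\lambda .
\]
The function $\lambda f'(\lambda)$ increases from $0$ to $1$, with positive derivative. We define $\lambda=\lambda(\theta)$ by $\lambda f'(\lambda)=\theta$, and we set $g(\theta):=f(\lambda)-\theta\log\lambda$. Then $g'(\theta)=-\log\lambda$. Under the change of variable $\lambda=(1-\beta^2)/\beta$, the equation defining $\lambda$ becomes~\eqref{beta}.

\begin{lem}\label{growth}
We have $\log d(n,v)=(n-v)\log n+n\,g(\theta)+o(n)$.
\end{lem}

\begin{proof}
We first estimate the polynomial $d_n$ at a real point $N\ge1$. Let $x_j$ be the positive root of $x^2=4Nx+16j^2$, and let $\Pi_j:=N\,x_2\cdots x_{j+1}$. Since $x_j$ increases with $j$, we have $4N\,\Pi_{j-1}+16j^2\,\Pi_{j-2}\le\Pi_j$. By induction, \eqref{HZ} gives $a_j\le\Pi_j$, and~\eqref{coupled} then gives $d_j\le j\,\Pi_j$.

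For $j\ge1$, let $y_j$ be the positive root of $y^2=(4N-2)y+4q_j$. The sequences $(q_j)$ and $(y_j)$ increase, so $y_{j-1}\le4N-2+4q_j/y_{j-2}$ for $j\ge3$. By induction, \eqref{coupled} gives $d_j\ge y_1\cdots y_{j-1}$. Taking $N=\mu n$ with $\mu>0$ fixed, the logarithms of both bounds are Riemann sums, and
\begin{equation}\label{free}
\log\sum_w d(n,w)\,(\mu n)^w=n\log n+n\,f(\mu)+o(n).
\end{equation}
Keeping only the term $w=v$, with $\mu=\lambda$, proves the upper bound of the lemma.

For the lower bound, fix $\varepsilon\in(0,1)$ and let $n':=\lfloor(1-\varepsilon)n\rfloor$. Pick $w$ at random with probability proportional to $d(n',w)(\lambda n')^w$. By~\eqref{free}, for every real $s$,
\[
\frac1{n'}\log\E\big[e^{sw}\big]\to f(\lambda e^s)-f(\lambda),
\]
and this limit has derivative $\theta$ at $s=0$. Chernoff's bound shows that $w/n'\to\theta$ in probability. Hence some value $v'=\theta n'+o(n)$ has probability at least $1/(2n')$, which means that
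\[
\log d(n',v')\ge(n'-v')\log n'+n'g(\theta)+o(n).
\]
For large $n$, both $v-v'$ and $(n-v)-(n'-v')$ are positive. Iterating~\eqref{mono}, we get $d(n,v)\ge d(n',v')\,(n')^{(n-v)-(n'-v')}$. Therefore $\log d(n,v)\ge(n-v)\log n'+n'g(\theta)+o(n)$, and we let $\varepsilon\to0$.
\end{proof}

\paragraph{Ratios.}
We pass from growth rates to ratios through an approximate monotonicity, as in Kesten's ratio limit theorem~\cite{Kes63}.

\begin{lem}\label{ratio}
We have $d(n-1,v-1)/d(n,v)\to\rho:=\xi(1-\xi)$.
\end{lem}

\begin{proof}
Set $u_m:=d(m,m-n+v)$ and $r_m:=u_{m-1}/u_m$. Let $X$ be the number of vertices of degree~$1$ in a uniform map among those counted by $u_m$. By rotation, its mean is $\ell_m:=2m\,r_m$. Removing a leaf does not destroy the other leaves, so $\E[X(X-1)]\le\ell_m\ell_{m-1}$. Jensen's inequality then yields $\ell_m\le\ell_{m-1}+1$. For small $\varepsilon>0$, it follows that
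\begin{equation}\label{almost}
r_m\ge r_n-\varepsilon/2\quad\text{if }(1-\varepsilon)n\le m\le n,\qquad
r_m\le r_n+\varepsilon/2\quad\text{if }n\le m\le(1+\varepsilon)n.
\end{equation}
By Lemma~\ref{growth}, for $t$ close to $1$, we have $\log u_{\lfloor tn\rfloor}=(n-v)\log n+n\,G(t)+o(n)$, where
\[
G(t):=(1-\theta)\log t+t\,g\Big(1-\frac{1-\theta}t\Big).
\]
Taking the geometric mean of the $r_m$ over each range in~\eqref{almost}, we obtain
\[
e^{-(G(1+\varepsilon)-G(1))/\varepsilon}-\frac\varepsilon2\le\liminf r_n\le\limsup r_n\le e^{-(G(1)-G(1-\varepsilon))/\varepsilon}+\frac\varepsilon2 .
\]
Hence $r_n\to e^{-G'(1)}$. An integration by parts gives $f(\lambda)=\log(2\lambda+2\sqrt{\lambda^2+4})-1+\theta$, so that
\[
G'(1)=1-\theta+f(\lambda)-\log\lambda=\log\Big(2+2\sqrt{1+4/\lambda^2}\Big)=\log\frac4{1-\beta^2}=-\log\rho.\qedhere
\]
\end{proof}

\paragraph{Neighborhoods of the root.}
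We turn around the root vertex, starting from the root corner $c_0$ and crossing the edge of the first side first. We denote the successive half-edges and corners by $\eta_1,c_1,\eta_2,c_2,\dots$, until we are back at $c_0$. Recall that contracting an edge that is not a loop changes neither the surface nor the number of faces.

\begin{proof}[Proof of Theorem~\ref{local}]
We begin by ruling out loops.

\begin{claim}
For fixed $j$, the probability that two of the first $j$ half-edges at the root vertex form a loop tends to $0$.
\end{claim}

Suppose that $\eta_i$ and $\eta_{i'}$ form a loop, with $i<i'\le j$, and erase its two sides from the word. Each erased side merges the two corners at its ends. There are two cases.
\begin{itemize}
\item The corner $c_{i-1}$ merges with $c_{i'}$, and $c_i$ with $c_{i'-1}$. The root vertex splits in two, and one of the merged corners is at most $j$ steps away from the root corner around the new root vertex.
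\item The corner $c_{i-1}$ merges with $c_{i'-1}$, and $c_i$ with $c_{i'}$. The root vertex does not split, and both merged corners are at most $j$ steps away from the root corner.
\end{itemize}
The original word is determined by the shorter word, the two positions where sides were erased, and whether the loop was twisted. The number of maps concerned is thus $O\big(n\,b(n-1,v+1)+b(n-1,v)\big)$. By~\eqref{mono} and Lemma~\ref{ratio},
\[
b(n-1,v)\le\frac{d(n,v)}{2n-1}
\qquad\text{and}\qquad
n\,b(n-1,v+1)\le d(n,v+1)=O\big(d(n-1,v)\big)=O\Big(\frac{d(n,v)}n\Big).
\]
This proves the claim.

We next find the degree of the root vertex. Consider a map whose root vertex has degree $j\ge1$ and carries no loop, and contract the edge of $\eta_j$. This is a bijection onto the maps with $n-1$ edges and $v-1$ vertices whose root vertex has degree at least $j-1$, with no loop formed by two of its first $j-1$ half-edges. The inverse moves these $j-1$ half-edges to a new root vertex. Let $T_j(n,v)$ be the probability that the root degree is at least $j$. The claim and Lemma~\ref{ratio} give
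\[
T_j(n,v)-T_{j+1}(n,v)=\rho\,T_{j-1}(n-1,v-1)+o(1).
\]
Since $T_0=T_1=1$, an induction on $j$ shows that
\[
T_j(n,v)\to\frac{(1-\xi)^{j+1}-\xi^{j+1}}{1-2\xi}.
\]
These limits vanish as $j\to\infty$, so the root degree is tight. Together with the claim, this shows that the root vertex carries no loop, with probability tending to $1$.

Multiple edges are excluded in the same way. Suppose that the root vertex has degree $j$, no loop, and two edges toward the same neighbor. Up to a factor $j$ for moving the root corner, we may assume that one of them is the edge of $\eta_j$. The contraction above then produces a loop at the root vertex, so this event has probability tending to $0$. The ball of radius $1$ is therefore a star with $j$ edges with probability tending to $\rho\,((1-\xi)^j-\xi^j)/(1-2\xi)$.

We conclude with the surgery used in~\cite{ACCR13}. Let $\mathfrak t$ be a plane tree of height $r$, with $K$ edges and $j\ge1$ vertices at depth $r$. Contracting the $K-j$ edges between vertices of depth less than $r$ is a bijection from the maps whose ball of radius $r$ is $\mathfrak t$ onto the maps with $n-K+j$ edges and $v-K+j$ vertices whose ball of radius $1$ is a star with $j$ edges. By Lemma~\ref{ratio}, the ball of radius $r$ of $U_n$ equals $\mathfrak t$ with probability tending to
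\[
\rho^{K-j+1}\,\frac{(1-\xi)^j-\xi^j}{1-2\xi}
=\xi^{K+1-j}(1-\xi)^K\,\frac{1-p^j}{1-p},\qquad\text{where }p:=\frac\xi{1-\xi}.
\]
Here $\xi^{K+1-j}(1-\xi)^K$ is the probability that the first $r$ generations of the Galton--Watson tree form $\mathfrak t$, and $p$ is its extinction probability. The right-hand side is thus the probability of the same event given survival. These probabilities sum to $1$ over $\mathfrak t$, and the convergence in distribution follows.
\end{proof}

\end{document}
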